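\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{introremark}{Remark}
\newtheorem*{introexample}{Example}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ap}{\mathbb{A}_+}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sym}{\operatorname{sym}}

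\title[Non-Commutative Pseudo-Positivity in Every Rank]{Non-Commutative Laurent Phenomenon\\ and Pseudo-Positivity in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that an arbitrary composition of generalized Kontsevich automorphisms sends a generator of the free skew-field in two variables to a Laurent polynomial exactly when it does so for commuting variables. These Laurent polynomials come from mutations of seeds with any number of directions, and we prove that they are pseudo-positive. The alternating iteration in two directions is a theorem of Rupel.

The positivity argument applies to acyclic configurations of curves on any surface, and hence to more than two non-commuting variables. It specializes to acyclic quantum generalized seeds of any rank.
\end{abstract}
\maketitle

\setcounter{section}{1}

Fix a field $\kk$ of characteristic zero. Let $\Pi$ be the free group on $X$ and $Y$, and let $\KK$ be the free skew-field containing the ring $\kk\Pi$ of non-commutative Laurent polynomials. Each nonzero $P\in\kk[z]$ gives a \emph{generalized Kontsevich automorphism}
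\[F_P:\quad X\mapsto XYX^{-1},\qquad Y\mapsto P(Y)X^{-1}\]
of $\KK$, which fixes $Q=XYX^{-1}Y^{-1}$. Rupel \cite{rupel} proved that $F_{P_1}\cdots F_{P_m}(Y)$ is a pseudo-positive Laurent polynomial if the $P_j$ are monic with constant term $1$ and each $P_{j+2}$ is $P_j$ with its coefficients reversed. Our aim is to treat all compositions of the $F_P$.

Let $T_P$ be the automorphism $X\mapsto XP(Y)^{-1}$, $Y\mapsto Y$. Then $F_P=T_PF_1$, where $F_1$ corresponds to the constant polynomial $1$. Give $X$ and $Y$ the degrees $(1,0)$ and $(0,1)$, and put $\langle(a,b),(a',b')\rangle=ba'-ab'$. For a primitive $v\in\ZZ^2$, choose an automorphism $\psi$ of $\Pi$ fixing $Q$ such that $\psi(Y)$ has degree $v$, and set $T_{v,P}=\psi T_P\psi^{-1}$. The description by curves given below shows that the choice of $\psi$ does not matter.

\begin{definition}
A \emph{seed} $\Sigma$ of rank $n$ is a list of pairs $(v_i,P_i)$, $1\le i\le n$, with $v_i\in\ZZ^2$ primitive and $P_i=1+p_{i,1}z+\cdots+p_{i,d_i}z^{d_i}$ of degree $d_i\ge1$. Its \emph{pseudo-positive semiring} is $\Ap=\ZZ_{\ge0}[p_{i,j},\,p_{i,d_i}^{-1}]$. With $d=d_k$, $b=p_{k,d_k}$ and $r_j=\max(0,\langle v_j,v_k\rangle)$, the \emph{mutation} $\mu_k\Sigma$ is given by
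\begin{equation}\label{eq:mutation}
(v'_k,P'_k)=\big(-v_k,\ b^{-1}z^dP_k(z^{-1})\big),\qquad (v'_j,P'_j)=\big(v_j+dr_jv_k,\ P_j(b^{r_j}z)\big)\quad(j\ne k).
\end{equation}
For a sequence $\bfk=(k_1,\ldots,k_m)$ put $T_\bfk=T^{(m)}\cdots T^{(1)}$, where $T^{(s)}=T_{v,P}$ for the $k_s$-th pair $(v,P)$ of the seed $\mu_{k_{s-1}}\cdots\mu_{k_1}\Sigma$.
\end{definition}

\begin{maintheorem}\mbox{}
\begin{enumerate}[\upshape(a)]
\item Let $\Sigma$ be a seed of any rank $n$ and let $W\in\Pi$. If the $n$ elements $T_{v_i,P_i}(W)$ are Laurent polynomials, then $T_\bfk(W)\in\Ap\langle X^{\pm1},Y^{\pm1}\rangle$ for every sequence $\bfk$.
\item Let $\Phi$ be any composition of automorphisms $F_P^{\pm1}$, with arbitrary nonzero polynomials $P$. Then $\Phi(Y)$ is a Laurent polynomial if and only if its commutative specialization is one. In that case, if each $P$ is a product of factors $z$, $a$ and $1+az$ with $a$ ranging over a subgroup $\Lambda\subset\kk^\times$, the coefficients of $\Phi(Y)$ are sums of elements of $\Lambda$.
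\end{enumerate}
\end{maintheorem}

\begin{introremark}
The hypothesis in (a) is necessary, since it follows from the conclusion for $m=1$. The $P_i$ need not be monic, so (a) includes the unbalanced case left open in a remark of \cite{rupel}, where the polynomials mutate as in \cite{chekhov-shapiro}. Part (b) also holds for $\Phi(X)$, because $X=QF_1^{-1}(Y)$.
\end{introremark}

\begin{introexample}
Let $(l,n)$ be $(0,2)$ or $(1,3)$. Take monic polynomials $P_j$, $j\in\ZZ$, with constant term $1$, such that $P_{j+n}$ is the reverse of $P_j$. Put $R=F_{z^l}$ and let $v_j$ be the degree of $R^{j-1}(Y)$. Then $v_{j+n}=-v_j$, we have $\langle v_j,v_i\rangle=1$ for $0<j-i<n$, and
\[F_{z^lP_1}\cdots F_{z^lP_m}(Y)=T_{v_1,P_1}\cdots T_{v_m,P_m}\big(R^m(Y)\big).\]
The right side comes from mutating the seed $(v_j,P_j)_{m-n<j\le m}$ cyclically (pairs with $P_j=1$ are omitted). The hypothesis of (a) holds because $R(Y),\ldots,R^n(Y)$ are among $YX^{-1}$, $X^{-1}$, $XY^{-1}X^{-1}$. For $n=2$ we recover the main theorem of \cite{rupel}. For $n=3$ we get a pseudo-positive iteration with three independent polynomials.
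\end{introexample}

The subject began with a conjecture of Kontsevich on the polynomials $1+z^d$ \cite{kontsevich}. Laurentness was proved by Usnich \cite{usnich2} and by Berenstein and Retakh \cite{br1}. Positivity was obtained in increasing generality in \cite{dfk,lee-schiffler,rupel1,rupel}, in each case for two directions and by means of an explicit formula. A different family of non-commutative cluster structures, attached to triangulated surfaces, is studied in \cite{br2,bhr}. For commuting variables, seeds of vectors in $\ZZ^2$ appear in \cite{cruz-galkin,ghk}, and Burcroff, Lee and Mou \cite{blm} have proved pseudo-positivity in all ranks. Non-commutative positivity does not follow from this, since many words specialize to the same monomial.

We will deduce (a) from a statement about surfaces. Let $S$ be a compact connected oriented surface with a base point on its boundary. Let $\Pi$ now be its fundamental group and $\KK$ the corresponding free skew-field. A \emph{curve} means an oriented non-separating simple closed curve. For a curve $\gamma$ and a nonzero rational function $P$, define $T_{\gamma,P}$ on a based loop by inserting $P(\gamma)$ wherever the loop crosses $\gamma$ positively and $P(\gamma)^{-1}$ wherever it crosses negatively. In a suitable basis $X,Y,\ldots$ of $\Pi$ this sends $X$ to $XP(Y)$ and fixes the other generators, so it is an automorphism of $\KK$. For linear $P$ it is the non-abelian cluster transformation of Shende, Treumann and Williams \cite{stw}. The map $\tau_\gamma=T_{\gamma,z}$ is a Dehn twist, and
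\begin{equation}\label{eq:rules}
T_{\gamma,P}T_{\gamma,R}=T_{\gamma,PR},\qquad T_{\gamma^{-1},P(z)}=T_{\gamma,1/P(1/z)}.
\end{equation}

A seed on $S$ is a list of pairs $(\gamma_i,P_i)$. It mutates by \eqref{eq:mutation}, using the intersection form, where $\gamma'_k=\gamma_k^{-1}$ and $\gamma'_j$ is $\tau_{\gamma_k}^d(\gamma_j)$ if $r_j>0$ and $\gamma_j$ otherwise. On the torus with one hole, $Q$ is the boundary and isotopy classes of curves correspond to primitive vectors. For a suitable orientation we then recover the definitions above.

\begin{theorem}\label{th:surface}
Let $\Sigma=(\gamma_i,P_i)_{1\le i\le n}$ be a seed on $S$ and let $W\in\Pi$ be represented by a loop $\gamma_0$, not necessarily simple. Suppose that $\gamma_0,\ldots,\gamma_n$ are in general position and are \emph{acyclic}: for $i<j$, every crossing of $\gamma_i$ with $\gamma_j$ is positive. Then $T_\bfk(W)$ is a finite $\Ap$-linear combination of elements of $\Pi$ for every $\bfk$.
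\end{theorem}

The mutated seeds need not be acyclic. On the torus, acyclicity of the initial seed is forced by the hypothesis of (a), apart from a trivial case. On other surfaces we do not know whether it can be dropped. Our proof gives a subtraction-free recursion for the coefficients, but no closed formula like that of \cite{rupel}.

Section~\ref{sec:walks} describes the Goldman bracket on walks in a graph. Section~\ref{sec:heights} proves that wall-crossing in this Lie algebra is pseudo-positive, which is the main new step. Section~\ref{sec:proof} carries this positivity through mutations, using one result of Gross, Hacking, Keel and Kontsevich \cite{ghkk} on commutative scattering diagrams. Part (b) then follows from (a) and from theorems of Usnich \cite{usnich1} and of Hacking and Keating \cite{hk}. Section~\ref{sec:specializations} treats quasi-commuting variables.

\subsection*{Notation}
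\begin{itemize}
\item We write $\NN=\ZZ_{\ge0}$, and $[w]a$ for the coefficient of $w$ in $a$.
\item We use two standard facts about $\KK$. Identities in $\KK$ can be tested on generic matrices of all sizes \cite{cohn}. For any two-sided invariant order on $\Pi$, the skew-field $\KK$ embeds in the Malcev--Neumann ring $\kk((\Pi))$ of series with well-ordered support \cite{lewin}.
\end{itemize}

\section{Walks and the Goldman Bracket}\label{sec:walks}

For loops $\alpha,\beta$ in general position on a surface, put $[\alpha,\beta]=\sum_p\epsilon_p\,\alpha*_p\beta$. Here $p$ runs over the crossings, $\epsilon_p$ is the sign with which $\alpha$ crosses $\beta$, and $\alpha*_p\beta$ is $\alpha$ with $\beta$ inserted at $p$. This is a Lie bracket on the span of the free homotopy classes \cite{goldman}. With $\alpha$ based, the same formula is a right action of this Lie algebra on $\kk\Pi$ by derivations \cite{kk}.

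Given a Lie algebra graded by the nonzero elements of a finitely generated free abelian monoid, we complete it and exponentiate. The resulting group acts on the right by $a\cdot\exp(H)=a+[a,H]+\frac12[[a,H],H]+\cdots$, so that $g^{-1}\exp(a)g=\exp(a\cdot g)$. A real additive function $\theta$ of the degree is called a \emph{weight}. Following Kontsevich and Soibelman \cite{ks}, we use the unique factorization
\[g=g^\theta_+\,g^\theta_0\,g^\theta_-\]
in which the logarithms of the factors involve only terms of positive, zero and negative weight, respectively. It is preserved by homomorphisms that preserve weights.

If $\log P=\sum_{k\ge1}\ell_kz^k$, put $H_P(\gamma)=\sum_k\ell_k\gamma^k/k$. For simple $\gamma$, bracketing with $H_P(\gamma)$ inserts $\pm\log P(\gamma)$ at one crossing with $\gamma$ and creates no new crossings. Hence $\exp H_P(\gamma)$ acts by the power series expansion of $T_{\gamma,P}$.

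An \emph{ordered graph} $\Gamma$ is a finite directed graph, with no edge from a vertex to itself, in which the incoming edges at each vertex are totally ordered and so are the outgoing edges. We draw the former on the left of the vertex and the latter on the right, from bottom to top. This thickens $\Gamma$ to an oriented surface. For edges with a common head, let $\inn(x,y)$ be $1$, $0$ or $-1$ according as $x$ is above, equal to, or below $y$. Define $\out(x,y)$ likewise for edges with a common tail.

A \emph{walk} is a nonempty closed directed walk up to rotation, and $\sym(w)$ is the number of rotations fixing $w$. The walks span a subalgebra $\fg(\Gamma)$ of the Goldman Lie algebra, graded by the number of times each edge is used. For $a=a_1\cdots a_r$ and $b=b_1\cdots b_s$ we have
\begin{equation}\label{eq:bracket}
[a,b]=\sum_{i,j}\tfrac12\big(\inn(a_i,b_j)-\out(a_{i+1},b_{j+1})\big)\;(a_{i+1}\cdots a_i)(b_{j+1}\cdots b_j),
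\end{equation}
summed over the pairs for which $a_i$ and $b_j$ have the same head. To see this, count crossings once with $a$ pushed above $b$ on all shared edges and once with $a$ pushed below, and average.

A \emph{polarization} $\Gamma'$ of $\Gamma$ replaces each edge by a finite ordered bundle of parallel copies, possibly empty. Within a bundle, later copies lie above earlier ones at the tail and below them at the head. Different bundles are ordered as in $\Gamma$. A polarization of a polarization is again a polarization. Let $\phi:\fg(\Gamma)\to\fg(\Gamma')$ substitute for each edge the sum of its copies. This map is close in spirit to Turaev's coproduct \cite{turaev}, and we use it as the passage to square-zero parameters is used in \cite{gps}.

\begin{lemma}\label{le:polarization}
The map $\phi$ is a homomorphism of Lie algebras.
\end{lemma}
\begin{proof}
By \eqref{eq:bracket}, the difference $[\phi a,\phi b]-\phi[a,b]$ is a sum over pairs of steps of $a$ and $b$ along a common edge $x$. For such a pair write $a=Ax$ and $b=Bx$, and fix lifts of $A$ and $B$. If $a$ uses the copy $x'$ and $b$ uses $x''$, the head contributes $\frac12\inn(x',x'')\,Ax'Bx''$ and the tail contributes $-\frac12\out(x',x'')\,Ax''Bx'$. After summing over $x'$ and $x''$, the coefficient of $Ax'Bx''$ is $\frac12\big(\inn(x',x'')+\out(x',x'')\big)=0$.
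\end{proof}

From now on $\Gamma$ is the ordered graph attached to the loops $\gamma_0,\ldots,\gamma_n$ of Theorem~\ref{th:surface}. Its vertices are the crossings of distinct loops and two further points on each loop, one of those on $\gamma_0$ being the base point. Self-crossings of $\gamma_0$ are ignored. Each $\gamma_i$ is then a cycle of $\Gamma$ with no repeated vertex. Acyclicity says that at a common vertex of $\gamma_i$ and $\gamma_j$ with $i<j$, the cycle $\gamma_i$ enters above $\gamma_j$ and leaves below it.

\section{Combinatorics of Height Functions}\label{sec:heights}

Let $P_0$ be $1$ or $1+z$. Throughout this section,
\[g=\exp H_{P_0}(\gamma_0)\,\exp H_{P_1}(\gamma_1)\cdots\exp H_{P_n}(\gamma_n).\]

\begin{theorem}\label{th:walls}
Let $\theta$ be any assignment of real weights to the edges of $\Gamma$. If $w$ has minimal length among the walks occurring in $\log g^\theta_0$, then $\sym(w)\,[w]\log g^\theta_0\in\Ap$.
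\end{theorem}

The idea is to let different steps along the same edge have different weights. Let $w=x_1\cdots x_r$ be a walk. Its \emph{visit} $s\in\ZZ/r$ is its arrival at the head of $x_s$. A \emph{height function} $h:\ZZ/r\to\RR$ gives step $s$ the weight $\lambda_s=h_s-h_{s-1}$. We call $h$ \emph{generic} if $\lambda(I):=\sum_{s\in I}\lambda_s$ is nonzero for every nonempty proper subset $I\subset\ZZ/r$. In that case the heights $h_s$ are distinct.

\begin{definition}\label{def:chi}
Choose a polarization $\Gamma'$ with edge weights $\lambda$ that increase weakly along each bundle, and a lift $w'$ of $w$ to $\Gamma'$ whose step $s$ has weight $\lambda_s$. Put
\[\chi(w,h)=\sym(w')\,[w']\log\phi(g)^\lambda_0.\]
\end{definition}

This does not depend on the choices. Indeed, let $\Gamma''$ have one edge for each distinct pair $(x_s,\lambda_s)$, and let $w''$ be the lift of $w$ to it. Deleting the edges of $\Gamma'$ that $w'$ does not use leaves $\chi$ unchanged. What remains is a weight-preserving polarization of $\Gamma''$. The only walk of $\Gamma''$ whose image contains $w'$ is $w''$, and the multiplicity is $\sym(w'')/\sym(w')$. By Lemma~\ref{le:polarization}, the graphs $\Gamma'$ and $\Gamma''$ therefore give the same value.

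We will mostly use the polarization $\Gamma_w$ with one edge for each step of $w$, and work modulo the ideal spanned by the walks that repeat an edge. If $h'$ is close enough to $h$, an ordering of the bundles that is allowed for $h'$ is also allowed for $h$, and nonzero weights keep their signs. Hence
\begin{equation}\label{eq:perturb}
\phi(g)^{\lambda'}_0=\big(\phi(g)^\lambda_0\big)^{\lambda'}_0.
\end{equation}

\begin{lemma}\label{le:exchange}
For generic $h$, the value $\chi(w,h)$ depends only on the relative order of the heights. Suppose that $h_j<h_i$ are adjacent in this order, and that a generic $h'$ has the same order with $i$ and $j$ exchanged. If the visits $i,j$ are at different vertices, then $\chi(w,h)=\chi(w,h')$. Otherwise
\begin{equation}\label{eq:exchange}
\chi(w,h)=\chi(w,h')+\tfrac12(\epsilon_{\inn}+\epsilon_{\out})\,\chi(w_1,h^1)\,\chi(w_2,h^2)
\end{equation}
for some generic height functions $h^1,h^2$ on $w_1=x_{i+1}\cdots x_j$ and $w_2=x_{j+1}\cdots x_i$, where
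\[\epsilon_{\inn}=\begin{cases}\inn(x_j,x_i)&\text{if }x_j\ne x_i,\\ \sgn(h_{j-1}-h_{i-1})&\text{otherwise,}\end{cases}\qquad
\epsilon_{\out}=\begin{cases}\out(x_{j+1},x_{i+1})&\text{if }x_{j+1}\ne x_{i+1},\\ \sgn(h_{j+1}-h_{i+1})&\text{otherwise.}\end{cases}\]
\end{lemma}
\begin{proof}
By \eqref{eq:perturb}, $\chi$ is locally constant at generic points. Consider a general point of a hyperplane $\lambda(I)=0$. There, two steps along the same edge have different weights, so one ordering of $\Gamma_w$ serves on both sides. Also $\log\phi(g)_0^\lambda=A+B+C$, where the walks in $A$, $B$ and $C$ use the edges in $I$, those outside $I$, and all edges, respectively. Both $C$ and $[A,B]$ are central, so
\[e^{A+B+C}=e^A\,e^{C-\frac12[A,B]}\,e^B=e^B\,e^{C+\frac12[A,B]}\,e^A.\]
By \eqref{eq:perturb}, the value of $\chi$ on the side $\lambda(I)<0$ minus its value on the side $\lambda(I)>0$ is the coefficient of the lift of $w$ in $[A,B]$.

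By \eqref{eq:bracket}, this coefficient vanishes unless $I=\{i+1,\ldots,j\}$ for two visits $i,j$ at the same vertex, in which case $\lambda(I)=h_j-h_i$. This proves everything except \eqref{eq:exchange}. In the remaining case, the only contribution comes from the lift of $w_1$ in $A$ and the lift of $w_2$ in $B$. Their coefficients are values of $\chi$ at generic height functions. The factor in \eqref{eq:bracket} is $\frac12\big(\inn(j,i)+\out(j+1,i+1)\big)$, where the edges of $\Gamma_w$ are named by their steps. Within a bundle, the lighter edge is above at the head and the heavier edge is above at the tail. As $h_i=h_j$ on the hyperplane, this factor is $\frac12(\epsilon_{\inn}+\epsilon_{\out})$.
\end{proof}

In two situations $\chi$ can be computed directly.

\begin{lemma}\label{le:base}
Let $h$ be generic and let $a$ be the least index such that $w$ uses an edge of $\gamma_a$.
\begin{enumerate}[\upshape(a)]
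\item If every step along $\gamma_a$ has positive weight, then $\chi(w,h)=0$.
\item If $w=\gamma_a^k$ and $h_0<h_1<\cdots<h_{r-1}$, then $\chi(w,h)=[z^k]P_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In $\Gamma_w$, the factors of $\phi(g)$ with index less than $a$ are trivial, and the factor with index $a$ has only terms of positive weight. So $\phi(g)_0^\lambda$ is determined by the later factors, which involve no edge over $\gamma_a$.

(b) By Lemma~\ref{le:exchange} we may take $h_s=s$ for $0\le s<r$, which is generic. Let $\Gamma'$ consist of the edges of $\gamma_a$, each of weight $1$, and a second copy of $x_r$ of weight $1-r$. Let $y$ and $y'$ be the cycles through the heavy and the light copy. The lift of $w$ is $y'y^{k-1}$. Write $P=P_a$ and work modulo walks that use the light copy more than once. Then
\[\log\phi(g)=H_P(y)+y'y^{-1}\log P(y).\]
Formula \eqref{eq:bracket} gives $[y'y^j,y^i]=i\,y'y^{i+j}$. So $D=[\,\cdot\,,H_P(y)]$ acts on the abelian ideal spanned by the $y'y^j$ as multiplication by $\log P(y)$. For $H'$ in this ideal, $\exp(H_P(y)+H')=\exp(H_P(y))\exp\big(\frac{e^D-1}{D}H'\big)$. Therefore
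\[\phi(g)=\exp\big(H_P(y)\big)\exp\big(y'y^{-1}(P(y)-1)\big).\]
The walk $y$ has positive weight, and $y'y^j$ has weight zero only for $j=k-1$. The claim follows.
\end{proof}

We now reach one of these two situations by exchanges that all have the favorable sign. The procedure resembles the attractor flow of \cite{ks} and the reduction to elements of minimal length in Hecke algebras \cite{geck-pfeiffer}.

\begin{proposition}\label{prop:positive}
For every walk $w$ and every generic $h$, we have $\chi(w,h)\in\Ap$.
\end{proposition}
\begin{proof}
We use induction on the length $r$. Let $a$ be as in Lemma~\ref{le:base}, and give each visit an \emph{age} as follows.
\begin{itemize}
\item If $w$ is not a power of $\gamma_a$, the age of $s$ is the largest $l\ge0$ such that the $l$ steps $x_s,x_{s-1},\ldots,x_{s-l+1}$ all lie on $\gamma_a$.
\item If $w$ is a power of $\gamma_a$, rotate the numbering so that $h_0$ is the least height, and let $s$ have age $s$ for $0\le s<r$.
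\end{itemize}
In both cases a visit $s$ of age $l>0$ is reached along $\gamma_a$, and $s-1$ has age $l-1$.

Sort the heights in stages $l=0,1,2,\ldots$. Before stage $l$, each visit of age less than $l$ lies below all visits older than itself. During stage $l$ we move the visits of age $l$ below all older visits. Each move exchanges a visit $i$ of age $l$ with an older visit $j$ immediately below it.

We claim that $\epsilon_{\inn}=1$ whenever such $i$ and $j$ are at the same vertex. If $l>0$, both are reached along the same edge of $\gamma_a$. The visit $i-1$ has age $l-1$ and $j-1$ is older, so $h_{j-1}>h_{i-1}$. If $l=0$, then $w$ is not a power of $\gamma_a$, since otherwise stage $0$ requires no moves. Then $j$ is reached along $\gamma_a$ and $i$ along some $\gamma_b$ with $b>a$, so $\inn(x_j,x_i)=1$ by acyclicity. This proves the claim.

The factor $\frac12(\epsilon_{\inn}+\epsilon_{\out})$ is thus always $0$ or $1$. By \eqref{eq:exchange} and induction, $\chi(w,h)\in\chi(w,h^*)+\Ap$, where under $h^*$ older visits are always higher. Lemma~\ref{le:base}(a) applies to $h^*$ in the first case, and Lemma~\ref{le:base}(b) in the second.
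\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:walls}]
As $w$ has weight zero, there is a height function $h$ with $\lambda_s=\theta(x_s)$. Taking $\Gamma'=\Gamma$ in Definition~\ref{def:chi} gives $\chi(w,h)=\sym(w)\,[w]\log g_0^\theta$. Now use $\Gamma_w$ instead. By minimality, $\log\phi(g)^\lambda_0=\phi(\log g_0^\theta)$ contains only walks through all $r$ edges, and these have weight zero for every height function. By \eqref{eq:perturb}, $\chi(w,h)=\chi(w,h')$ for generic $h'$ near $h$. Now apply Proposition~\ref{prop:positive}.
\end{proof}

\begin{example}
Let $n=2$ and $P_0=1$. Suppose that $a=\gamma_1$ and $b=\gamma_2$ cross once and have total weights $-3$ and $2$. The shortest part of $\log g_0^\theta$ is
\[p_{1,2}\,p_{2,3}\;a^2b^3+\big(p_{1,1}^2\,p_{2,3}+p_{1,2}\,p_{2,1}\,p_{2,2}\big)\,abab^2.\]
\end{example}

\section{Proof of Main Theorem}\label{sec:proof}

\subsection{Graded Seeds}
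Until Theorem~\ref{th:surface} is proved, the coefficients $p_{i,j}$ of the initial seed are indeterminates, $\kk$ is an algebraically closed field containing them, and $\Ap$ is the semiring of the initial seed. In every mutated seed, the coefficients of the polynomials and the inverses of their leading coefficients are then monomials in $\Ap$.

Let $N=\ZZ^n$, with basis $\bfc=(c_1,\ldots,c_n)$. Map $N$ to $H_1(S)$ by $c_i\mapsto[\gamma_i]$ and pull back the intersection form. We let the basis mutate along with the seed, by $c'_k=-c_k$ and $c'_j=c_j+dr_jc_k$, so that $c'_j$ maps to $[\gamma'_j]$.

Let $\fg$ be the $N$-graded Lie algebra spanned by the symbols $t^e\alpha$, where $\alpha$ is a free loop whose homology class is the image of $e$. It acts on $M=\bigoplus_{e\in N}t^e\,\kk\Pi$. Forgetting loops is a homomorphism, denoted by a bar, to the Lie algebra $\bar\fg$ with $[t^e,t^{e'}]=\langle e,e'\rangle t^{e+e'}$. Let $G_\bfc$ and $\bar G_\bfc$ be the groups obtained from the degrees in $\NN\bfc\setminus\{0\}$. We compare the groups for different bases through logarithms. A seed has elements
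\[E_i=\exp H_{P_i}(t^{c_i}\gamma_i)\in G_\bfc.\]
Primes will refer to $\Sigma'=\mu_k\Sigma$.

\begin{proposition}\label{prop:commutative}
There are elements $\bar g_\Sigma\in\bar G_\bfc$, one for each graded seed, such that
\begin{equation}\label{eq:ghkk}
\bar E_k^{-1}\,\bar g_\Sigma=\bar g_{\Sigma'}\,(\bar E'_k)^{-1}\in\bar G_\bfc\cap\bar G_{\bfc'}.
\end{equation}
If $\langle c_i,c_j\rangle\ge0$ for $i<j$, then $\bar g_\Sigma=\bar E_1\cdots\bar E_n$.
\end{proposition}
\begin{proof}
Suppose first that all $P_i$ equal $1+z$. Here $N$ can be any lattice with an integral skew form. Let $\bar g_\Sigma$ be the path-ordered product from the positive to the negative chamber of the cluster scattering diagram \cite[Theorems 1.12 and 1.17]{ghkk}. By mutation invariance \cite[Theorem 1.24]{ghkk}, the diagrams for $\bfc$ and $\bfc'$ agree on one open side of $c_k^\perp$. Both sides of \eqref{eq:ghkk} are the path-ordered product, inside that half-space, from the positive chamber of $\bfc'$ to the negative chamber of $\bfc$.

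Equation \eqref{eq:ghkk} can be iterated. Suppose we mutate at distinct indices $k_1,\ldots,k_s$ in turn, and that each of these mutations leaves the data at the other $s-1$ indices unchanged. If $\Sigma^{(a)}$ is the seed after $a$ steps, then
\[\tag{$\dagger$}(\bar E_{k_{a+1}}\cdots\bar E_{k_s})^{-1}\ \bar g_{\Sigma^{(a)}}\ (\bar E'_{k_1}\cdots\bar E'_{k_a})^{-1}\]
is independent of $a$, where $\bar E'_{k_i}$ denotes the element at index $k_i$ after its mutation.

For general polynomials, factor $P_i=\prod_a(1+s_{i,a}z)$. Take the lattice with basis $c_{i,a}$ and the form pulled back along $c_{i,a}\mapsto c_i$. Define $\bar g_\Sigma$ as the image of the element attached to this lattice under $t^{c_{i,a}}\mapsto s_{i,a}t^{c_i}$. Mutating once at each $c_{k,a}$ induces the rule \eqref{eq:mutation}, because $\prod_as_{k,a}=b$. So ($\dagger$) gives \eqref{eq:ghkk}.

Finally, if $\langle c_i,c_j\rangle\ge0$ for $i<j$, apply ($\dagger$) to the sequence $1,\ldots,n$. It shows that $(\bar E_1\cdots\bar E_n)^{-1}\bar g_\Sigma$ lies in $\bar G_\bfc\cap\bar G_{-\bfc}=\{1\}$.
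\end{proof}

Fix $k$ and let $\tau$ be the automorphism of $\fg$ and of $M$ that inserts $\big(b\,(t^{c_k}\gamma_k)^d\big)^{\pm1}$ at each crossing with $\gamma_k$. It preserves $\Ap$-linear combinations. On the degrees of $\fg$ it acts by $\tau(e)=e+d\langle e,c_k\rangle c_k$.

\begin{lemma}\label{le:rational}
Let $a,a'$ be finite sums, both in $\fg$ or both in $M$. If $a\cdot E_k=a'$, then $a'\cdot E'_k=\tau(a)$.
\end{lemma}
\begin{proof}
Evaluate the generators of $\Pi$ on generic matrices, taking traces in the case of free loops. The substitutions $T=T_{\gamma_k,P_k(t^{c_k}z)}$ and $T'=T_{\gamma'_k,P'_k(t^{-c_k}z)}$ act on rational functions of $t$ and the matrix entries, and $T'T=\tau$ by \eqref{eq:rules}. The value of $a\cdot E_k$ is the expansion of $T(a)$ in powers of $t^{c_k}$. The value of $a'\cdot E'_k$ is the expansion of $T'(a')$ in powers of $t^{-c_k}$. So $T(a)=a'$, hence $T'(a')=\tau(a)$, and $a'\cdot E'_k$ has the same value as $\tau(a)$.

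Finitely many distinct elements, or conjugacy classes, of a free group remain distinct in some finite quotient \cite[Section I.4]{lyndon-schupp}. So equality of values for all sizes of matrices gives equality in each degree.
\end{proof}

\subsection{The Induction}

\begin{definition}
Let $f\in M$. An element $g\in G_\bfc$ is \emph{adapted} to $(\Sigma,f)$ if:
\begin{enumerate}[\upshape({A}1)]
\item $\bar g=\bar g_\Sigma$;
\item for every weight $\theta:N\to\RR$, if $\bar g_0^\theta=1$ then $g_0^\theta=1$;
\item for every $j$, the terms of $\log g$ with degree in $\NN c_j$ sum to $\log E_j$;
\item for every injective $\theta$, the series $f\cdot g_+^\theta$ has coefficients in $\Ap$.
\end{enumerate}
\end{definition}

Condition (A2) lets us transfer information about supports from $\bar g$ to $g$. Positivity is used to detect walls in a similar way in \cite{fei}.

\begin{lemma}\label{le:initial}
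In the situation of Theorem~\ref{th:surface}, the element $g=E_1\cdots E_n$ is adapted to $(\Sigma,W)$.
\end{lemma}
\begin{proof}
Condition (A1) is part of Proposition~\ref{prop:commutative}, and (A3) is clear.

Call a walk in $\Gamma$ \emph{balanced} of degree $(e_0,e)$ if, for each $i$, it uses every edge of $\gamma_i$ exactly $e_i$ times. Balanced walks span a subalgebra containing all $H_{P_i}(\gamma_i)$. A weight on the degrees $(e_0,e)$ comes from edge weights, by spreading it evenly along each cycle. Viewing walks as loops in $S$ maps the balanced walks with $e_0=0$ to $\fg$ and those with $e_0=1$ to $M$. These maps respect the bracket and the action, since self-crossings of $\gamma_0$ play no part in either.

For (A2), suppose $g_0^\theta\ne1$ and apply Theorem~\ref{th:walls} with $P_0=1$. Let $e$ be the degree of a shortest walk that occurs. All walks of degree $e$ have the same length, so their nonzero coefficients are positive rational multiples of elements of $\Ap$. Their sum $[t^e]\log\bar g_0^\theta$ is therefore nonzero.

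For (A4), fix $e$, take $P_0=1+z$, and give $\gamma_0$ the weight $-\theta(e)$. As $\theta$ is injective, $g=g_+^\theta g_-^\theta$ and the degrees of weight zero are the multiples of $(1,e)$. Computing in $\Gamma$, modulo degrees with $e_0\ge2$, we have
\[\exp(\gamma_0)\,g=g^\theta_+\exp(\gamma_0\cdot g_+^\theta)\,g^\theta_-.\]
So the part of $\gamma_0\cdot g_+^\theta$ of degree $(1,e)$, if nonzero, is the shortest part of the logarithm of the weight zero factor. Its walks have $\sym(w)=1$, so Theorem~\ref{th:walls} puts its coefficients in $\Ap$.
\end{proof}

\begin{proposition}\label{prop:step}
Suppose that $g$ is adapted to $(\Sigma,f)$. Then $f'=f\cdot E_k$ is a finite sum with coefficients in $\Ap$, and some $g'\in G_{\bfc'}$ is adapted to $(\Sigma',f')$.
\end{proposition}
\begin{proof}
Write $g=E_ku=\tilde uE_k$.

\emph{Step 1: $u$ and $\tau(\tilde u)$ lie in $G_{\bfc'}$.}
Keeping only the degrees in $\NN c_k$ is a homomorphism on $G_\bfc$, so by (A3) no term of $\log u$ has such a degree. Suppose that $\log u$ has a term of degree $e\notin\NN\bfc'$. Work modulo all terms of larger total degree, and let $Z$ be the finite set of remaining degrees of $\log u$. Define weights by $\theta_s(c_k)=s$ and $\theta_s(c'_j)=-1$ for $j\ne k$. Then $\theta_0$ is negative on $Z$, while $\theta_s(e)>0$ for large $s$. Let $s>0$ be least such that $\theta=\theta_s$ vanishes somewhere on $Z$. Then $g_0^\theta=u_0^\theta\ne1$. But $\theta$ is negative on $\bfc'$ and $\bar u\in\bar G_{\bfc'}$ by \eqref{eq:ghkk}, so $\bar g_0^\theta=\bar u_0^\theta=1$. This contradicts (A2).

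The graded seed $\Sigma''$ with $\mu_k\Sigma''=\Sigma$ has basis $\bfc''=\tau^{-1}\bfc'$, and \eqref{eq:ghkk} for $\Sigma''$ puts the image of $\tilde u$ in $\bar G_{\bfc''}$. The same argument, with $\bfc''$ in place of $\bfc'$ and with the weights negated, gives $\tilde u\in G_{\bfc''}$. Hence $\tau(\tilde u)\in G_{\bfc'}$.

\emph{Step 2: $f'$ is pseudo-positive and finite.}
For an injective $\theta$ that is negative on $\bfc'$, Step 1 gives $g_+^\theta=E_k$. So $f'$ has coefficients in $\Ap$ by (A4). Now set all loops, all $p_{i,j}$ and all $t^{c_j}$ with $j\ne k$ equal to $1$, and put $z=t^{c_k}$. Then $f'$ becomes a Laurent series in $z$ with coefficients in $\NN$, and no term is lost. This series is the expansion of a Laurent polynomial divided by a power of $1+z+\cdots+z^d$. It converges for $0<z<1$ and stays bounded as $z\to1$, so it is a finite sum.

\emph{Step 3: the element $g'$.}
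We have $\log u=(\log\tilde u)\cdot E_k$. By Step 1, each coset of $\ZZ c_k$ contains only finitely many degrees of $\log u$ and of $\log\tilde u$. Applying Lemma~\ref{le:rational} to each coset gives $(\log u)\cdot E'_k=\tau(\log\tilde u)$. We may therefore define
\[g':=uE'_k=E'_k\,\tau(\tilde u)\in G_{\bfc'}.\]
Condition (A1) holds by \eqref{eq:ghkk}. Condition (A3) follows from the first expression for $g'$ when $j=k$ or $r_j=0$. When $r_j>0$ it follows from the second, since then $c'_j=\tau(c_j)$ and $E'_j=\tau(E_j)$.

For (A2) and (A4) we distinguish three cases. If $\theta(c_k)>0$, then $g=E_ku$ and $g'=uE'_k$ give
\[(g')_0^\theta=g_0^\theta,\qquad f'\cdot(g')_+^\theta=f'\cdot u_+^\theta=f\cdot g_+^\theta.\]
If $\theta(c_k)<0$, put $\eta=\theta\circ\tau$, so that $\eta(c_k)<0$ also. Lemma~\ref{le:rational} gives $f'\cdot E'_k=\tau(f)$. From $g=\tilde uE_k$ and $g'=E'_k\tau(\tilde u)$ we get
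\[(g')_0^\theta=\tau(g_0^\eta),\qquad f'\cdot(g')_+^\theta=\tau(f)\cdot\tau(\tilde u_+^\eta)=\tau(f\cdot g_+^\eta).\]
In both cases the conditions pass from $g$ to $g'$. If $\theta(c_k)=0$, then $\theta$ is not injective, and $(\bar g')_0^\theta\ne1$ because its logarithm contains $\log\bar E'_k$. So there is nothing to check.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:surface}]
Start from Lemma~\ref{le:initial} and apply Proposition~\ref{prop:step} along $\bfk$. As in Lemma~\ref{le:rational}, each equation $f'=f\cdot E_k$ is an identity of rational functions of generic matrices. Apart from determinants of generators, its denominators are powers of $\det P_k(t^{c_k}\gamma_k)$. These remain nonzero when we set $t=1$ and give the $p_{i,j}$ any values with $p_{i,d_i}\ne0$. After this specialization, $f'=T_{\gamma_k,P_k}(f)$ in $\KK$.
\end{proof}

\subsection{Proof of Part (a)}
Let $S$ be the torus with one hole, with a hyperbolic metric for which the boundary is geodesic. Represent $W$ and the curves $\gamma_i$ by geodesics, perturbed into general position with parallel curves kept disjoint. Then $\gamma_i$ and $\gamma_j$ meet in $|\langle v_i,v_j\rangle|$ points, all of the same sign. A lift of $W$ to the universal cover crosses distinct lifts $L_1,\ldots,L_r$ of $\gamma_i$, with signs $\epsilon_1,\ldots,\epsilon_r$, and
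\[T_{\gamma_i,P_i}(W)=P_i(g_1)^{\epsilon_1}\cdots P_i(g_r)^{\epsilon_r}\,W,\]
where $g_s$ is the conjugate of $\gamma_i$ that stabilizes $L_s$. The half-planes beyond the $L_s$ are nested. A nontrivial power of $g_s$ preserves the $s$-th half-plane and moves the next one to a disjoint half-plane. So the products $g_1^{a_1}\cdots g_r^{a_r}$ are pairwise distinct. Order $\Pi$ so that $g_s>1$ for all $s$. If some $\epsilon_s$ were $-1$, the expansion of $T_{\gamma_i,P_i}(W)$ in $\kk((\Pi))$ would be infinite. Hence $W$ crosses every $\gamma_i$ only positively.

If $W$ has nonzero degree, the $v_i$ therefore lie in a closed half-plane, and numbering them by angle makes the configuration acyclic. If $W$ has degree zero, it meets no $\gamma_i$. Then either all the $v_i$ are proportional and the configuration is acyclic, or $W$ is a power of $Q$ and is fixed by every $T_\bfk$. Theorem~\ref{th:surface} completes the proof.\qed

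\subsection{Proof of Part (b)}
One implication is clear. Only finitely many scalars are involved, so we may take $\kk=\CC$. Let $\mathcal G$ be the group generated by the $F_P$. It contains every $T_{v,P}$, because $F_1$ and $F_z$ induce generators of $SL_2(\ZZ)$. Write $\bar\Phi$ for the automorphism of $\CC(x,y)$ induced by $\Phi\in\mathcal G$. Call $\Phi$ \emph{monomial} if $\Phi(X)$ and $\Phi(Y)$ are scalar multiples of elements of $\Pi$.

\begin{lemma}\label{le:kernel}
If $\Phi\in\mathcal G$ and $\bar\Phi$ is the identity, then $\Phi$ is monomial.
\end{lemma}
\begin{proof}
Consider the exchange of $X$ and $Y$, and the maps $(X,Y)\mapsto\big(X,(Yc+d)^{-1}(Ya+b)\big)$ with $a,b,c,d\in\CC(X)$ and $ad\ne bc$. Usnich \cite[Theorem 3.1]{usnich1} proved that a composition of these which induces the identity on $\CC(x,y)$ is inner. Up to conjugation by $X$, the map $F_P$ is such a composition. So $\Phi$ is conjugation by some $\rho\in\KK^\times$, and $\rho$ commutes with $Q$.

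Choose an injective additive map $\nu:\ZZ^2\to\RR$ and an invariant order on $\Pi$ refining the order by $\nu$-degree. Expand in $\kk((\Pi))$. Conjugation by $Q$ is an order automorphism of the well-ordered support of $\rho$, so it fixes this support pointwise. Thus $\rho$ is a series in $Q$, and $\Phi(X)$ and $\Phi(Y)$ are homogeneous.

On the other hand, every $\Psi\in\mathcal G$ has the following property: each of $\Psi(X)$ and $\Psi(Y)$ has exactly one term of least $\nu$-degree, and the degrees of these two terms form a basis of $\ZZ^2$. Indeed, these degrees are nonzero, so $P(\Psi(X))$ and $P(\Psi(Y))$ also have a single lowest term. The property therefore passes from $\Psi$ to $\Psi F_P$ and to $\Psi F_P^{-1}$, where $F_P^{-1}$ sends $(X,Y)$ to $(P(X)Y^{-1},YXY^{-1})$. A homogeneous series with a single lowest term is a monomial.
\end{proof}

We recall some geometry from \cite[Section 3]{ghk} and \cite{hk}. Let $Z$ be a smooth projective surface with an anticanonical cycle $D$ of rational curves. A \emph{toric model} of $(Z,D)$ presents $Z$ as an iterated blow-up of a toric surface at smooth points of the strict transform of its boundary, with $D$ the final strict transform. We freely blow up nodes of $D$, which does not change $Z\setminus D$.

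Write $\xi^m$ for the monomials in $x,y$ on the torus of a model, and $D_v$ for the boundary divisor along which $\xi^m$ has order $\langle m,v\rangle$. The centers of the blow-ups are points $1+a_i\xi^{v_i}=0$ of divisors $D_{v_i}$. Listed with repetition, they form a seed $(v_i,1+a_iz)$.

The \emph{elementary transformation} at the $k$-th center contracts the strict transform of the curve $1+a_k\xi^{v_k}=0$ in place of the first exceptional curve over that center. It gives another toric model of $(Z,D)$, and functions are rewritten in the new coordinates by
\[\bar T_{v_k,P_k}:\ \xi^m\mapsto\xi^m(1+a_k\xi^{v_k})^{\langle m,v_k\rangle}.\]
The new seed is $\mu_k\Sigma$. Indeed, the contracted curve gives a center on $D_{-v_k}$, and the other centers are the same points of $D$ as before. Along $D_v$ the factor $1+a_k\xi^{v_k}$ has leading term $1$ if $\langle v,v_k\rangle<0$ and $a_k\xi^{v_k}$ if $\langle v,v_k\rangle>0$, which yields \eqref{eq:mutation}.

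We use the following theorem \cite[Proposition 3.27]{hk} (see also \cite{lutz}): \emph{any two toric models of $(Z,D)$ are joined by a sequence of toric models of $(Z,D)$ related by blow-ups of nodes and elementary transformations.}

Now let $\Phi\in\mathcal G$ and suppose that $\bar\Phi(y)$ is a Laurent polynomial. By \eqref{eq:rules}, $\Phi$ is a composition of monomial automorphisms and maps $T_{v,1+az}$. Start from a toric surface and go through these factors in turn, blowing up the center that a factor requires whenever it is not yet present. This produces a pair $(Z,D)$ with two toric models, such that $\bar\Phi$ rewrites functions on the first torus in the coordinates of the second. The coordinate $y$ of the first torus is regular on both tori.

Let $\Sigma$ be the seed of the first model, and suppose that $\langle(0,1),v_i\rangle<0$ for some $i$. Then $y$ has a pole along the last exceptional curve $C$ over that center, which is a $(-1)$-curve. So $C$ misses the second torus. As $C\not\subset D$, the second model also contracts it. Contracting $C$ thus leaves a pair that still has both toric models. Repeating this, we may assume that $\langle(0,1),v_i\rangle\ge0$ for all $i$.

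In the flat model of the torus with a hole, $Y$ is a straight segment and the curves are straight lines. So $Y$ crosses each curve of $\Sigma$ only positively, and part (a) applies to $\Sigma$ and $W=Y$.

By the theorem just quoted, $\bar\Phi=\bar\psi\,\bar T_\bfk$ for some sequence $\bfk$ and some monomial change of coordinates $\bar\psi$. This change preserves $d\log x\wedge d\log y$, so it is induced by a monomial $\psi\in\mathcal G$. By Lemma~\ref{le:kernel}, the automorphism $\kappa=\Phi T_\bfk^{-1}$ is monomial. Hence $\Phi(Y)=\kappa(T_\bfk(Y))$ is a Laurent polynomial.

Finally, suppose that the polynomials factor over $\Lambda$ as in the statement. All the $a_i$ above then lie in $\Lambda$, since \eqref{eq:mutation} and its inverse preserve this condition. By (a), the coefficients of $T_\bfk(Y)$ are sums of elements of $\Lambda$. The computation of lowest terms in Lemma~\ref{le:kernel} shows that the scalars in $\kappa(X)$ and $\kappa(Y)$ also lie in $\Lambda$.\qed

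\section{Specializations}\label{sec:specializations}

Let $L$ be a lattice with an integral skew form. Its quantum torus has the basis $Z^m$, $m\in L$, with $Z^mZ^{m'}=q^{-\langle m,m'\rangle}Z^{m+m'}$ for an indeterminate $q$. For $v\in L$ and a nonzero polynomial $P$, let $\hat T_{v,P}$ be the automorphism of its skew-field of fractions given by
\[\hat T_{v,P}(Z^m)=Z^m\prod_{j=1}^rP(q^{2j-1}Z^v)\qquad\text{for }r=\langle m,v\rangle\ge0.\]
Seeds $(v_i,P_i)$ in $L$ mutate by \eqref{eq:mutation}, and $\hat T_\bfk$ is defined as before. If $\langle m,v_i\rangle\ge0$ for all $i$, then $\hat T_\bfk(Z^m)$ is the expansion of an initial quantum generalized cluster monomial in the seed reached by $\bfk$.

\begin{corollary}\label{cor:quantum}
Suppose that $\langle v_i,v_j\rangle\ge0$ for $i<j$ and $\langle m,v_i\rangle\ge0$ for all $i$. Then for every $\bfk$, the element $\hat T_\bfk(Z^m)$ lies in the quantum torus and has coefficients in $\Ap[q^{\pm1}]$.
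\end{corollary}
\begin{proof}
Take circles $\gamma_0,\ldots,\gamma_n$ with positive crossings whose numbers are the pairings of $m,v_1,\ldots,v_n$. Thicken their union to a surface $S$, and attach bands to make each circle non-separating. Their homology classes are independent, and the lattice they span maps to $L$ preserving the forms. So we may assume $L=H_1(S)$, $m=[\gamma_0]$ and $v_i=[\gamma_i]$.

Choose a homomorphism $\pi_q$ sending each $\alpha\in\Pi$ to $Z^{[\alpha]}$ times a power of $q$. For a curve $\gamma$, use a basis of $\Pi$ in which $T_{\gamma,P}$ sends $X$ to $XP(Y)$ and fixes the other generators. Define $\nu(\gamma)$ by $\pi_q(Y)=q^{1+\nu(\gamma)}Z^{[\gamma]}$. Comparing values on this basis gives
\[\pi_q\circ T_{\gamma,P(z)}=\hat T_{[\gamma],P(q^{\nu(\gamma)}z)}\circ\pi_q,\]
both for $P=z$ and for the power series actions used in Section~\ref{sec:proof}. For $P=z$, the map $\hat T$ on the right is $Z^m\mapsto q^{r\nu(\gamma)}Z^{m+r[\gamma]}$ with $r=\langle m,[\gamma]\rangle$. The identities $\tau_{\gamma^{-1}}=\tau_\gamma$ and $\tau_{\tau_\gamma(\gamma')}=\tau_\gamma\tau_{\gamma'}\tau_\gamma^{-1}$ therefore give
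\[\nu(\gamma^{-1})=-\nu(\gamma),\qquad\nu(\tau_\gamma(\gamma'))=\nu(\gamma')+\langle\gamma',\gamma\rangle\,\nu(\gamma).\]
It follows that the assignment $(\gamma_i,P_i(z))\mapsto([\gamma_i],P_i(q^{\nu(\gamma_i)}z))$ commutes with mutation of seeds. Now apply Theorem~\ref{th:surface} to the seed $(\gamma_i,P_i(q^{-\nu(\gamma_i)}z))$, and then apply $\pi_q$.
\end{proof}

For $n=2$ and $\langle v_1,v_2\rangle=1$ this is the quantum pseudo-positivity found in \cite{rupel}. The polynomials $P_i=1+z^{d_i}$ give quantum cluster algebras in the sense of \cite{bz}. For those, Davison \cite{davison} proved positivity in the skew-symmetric case, and Tang \cite{tang} has announced it in the mutation-acyclic skew-symmetrizable case. Corollary~\ref{cor:quantum} allows arbitrary exchange polynomials and arbitrary target seeds, but it covers only the cluster monomials of acyclic seeds.

\end{document}
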